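# The exact range of the strong law for the nested occupancy scheme at the critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov and Mallein found the almost sure asymptotics of the number of boxes occupied by $n$ balls in level $j$ of a nested occupancy scheme in random environment. Their theorem excludes the critical value $a_\star$ of the density $j^{-1}\log n$, at which collisions first appear. We give necessary and sufficient conditions on $\log n-a_\star j$ for their strong law to hold, and for collisions to be absent. The main tool is an almost sure local limit theorem for branching random walks at sublinear distance $\psi(j)$ from the edge. It holds exactly when $\sum_j\psi(j)^{-3}<\infty$.

## 1. Results

### The model

Let $(P_k)_{k\ge1}$ be nonnegative random variables with sum one. Start with one box of mass one, and split every box of every level according to an independent copy of $(P_k)$. Write $|u|$ for the level of a box $u$ and $P(u)=e^{-V(u)}$ for its mass. Boxes of mass zero are discarded.

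Given this environment, balls are thrown independently. Each ball follows a nested sequence of boxes and hits $u$ with probability $P(u)$. Let $K_n^{(j)}$ be the number of level-$j$ boxes hit by the first $n$ balls. The number of collisions,
$$R_j(n)=n-K_n^{(j)},$$
is nondecreasing in $n$.

We make only the standing assumptions of [IM]:

- The mean number of positive $P_k$ exceeds one.
- The points $V(u)$, $|u|=1$, are not almost surely contained in a fixed translate of a lattice.
- The function $\lambda(\theta)=\log \mathbf E\sum_kP_k^\theta$ satisfies $\theta^*\lambda'(\theta^*)=\lambda(\theta^*)$ for some $\theta^*>1$.

The martingales $W_j(\theta)=e^{-j\lambda(\theta)}\sum_{|u|=j}P(u)^\theta$ converge a.s., locally uniformly on $(1,\theta^*)$, and each limit $W(\theta)$ is a.s. positive [Bi, IM]. Put
$$\vartheta=\min(\theta^*,2),\qquad a_\star=-\lambda(\vartheta)/\vartheta .$$
Let $a_1=-\lambda'(2)$ if $\theta^*>2$, and $a_1=-\lambda'(1+)$ otherwise. For real $t$ with $a_\star<j^{-1}\log t<a_1$, define
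$$
A_j(t)=\begin{cases}\frac12W(2)\,t^2e^{j\lambda(2)},&\theta^*>2,\\[1mm]
\Gamma(-\theta)W(\theta)\dfrac{t^\theta e^{j\lambda(\theta)}}{\sqrt{2\pi\lambda''(\theta)j}},\quad\text{where }-\lambda'(\theta)=\dfrac{\log t}{j},&\theta^*\le2.\end{cases}
$$

### Previous results

Extending Bertoin [Be] and Joseph [Jo], Iksanov and Mallein [IM, Theorem 2.1] proved the following on the two sides of $a_\star$.

- If $j^{-1}\log n\to a<a_\star$, then a.s. $R_j(n)=0$ eventually. Their Lemma 4.1 reaches $\log n=a_\star j-\varepsilon\sqrt j$.
- If $a\in(a_\star,a_1)$ is fixed and $\log n=aj+O(\sqrt j)$, then $R_j(n)\sim A_j(n)$ a.s. This is their (IIA) or (IIC), written at the exact saddle point.

The rest of their theorem concerns densities $a\ge a_1$, which we do not revisit.

For continuous-time fragmentations, Ma [Ma] obtained limit laws in the window where the number of collisions is of order one; see also [CMS]. These are distributional results.

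Biggins' almost sure local limit theorem [Bi], on which [IM] rests, applies at linear distance from the edge of a branching random walk. At sublinear distance, Flath [F] proved convergence in probability of the particle counts of branching Brownian motion, and showed that almost sure convergence fails at distance $O(t^{1/3})$. The paper [BCF] records the conjecture that it holds at distance $\gg t^{1/2}$.

### New results

**Theorem 1 (strong law).** Let $\psi$ be nondecreasing, with $\psi(j)\to\infty$ and $\psi(j)=o(j)$. If $\theta^*\le2$, assume also that $\psi(j)\ge2\log j$. Put $t_j=e^{a_\star j+\psi(j)}$ and $n_j=\lceil t_j\rceil$. Consider the condition
$$
\begin{cases}
\sum_j\psi(j)^{-3}<\infty&\text{if }\theta^*<2,\\
\sum_j (j\psi(j))^{-1}<\infty&\text{if }\theta^*=2,\\
e^{2\psi(j)}/\log j\to\infty&\text{if }\theta^*>2.
\end{cases}\tag{T}
$$

(a) If (T) holds, then for every $a\in(a_\star,a_1)$,
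$$\lim_{j\to\infty}\ \sup_{n_j\le n\le e^{aj}}\left|\frac{n-K^{(j)}_n}{A_j(n)}-1\right|=0\quad\text{a.s.}$$

(b) If (T) fails, then $\limsup_j R_j(n_j)/A_j(n_j)$ is a.s. infinite when $\theta^*\le2$, and a.s. larger than one when $\theta^*>2$.

(c) Whether or not (T) holds, $R_j(n_j)/A_j(n_j)\to1$ in probability, provided that $\psi(j)\ge(\log j)^{10}$ when $\theta^*<2$.

For example, when $\theta^*<2$ the strong law holds for $\psi(j)=(j\log^{1+\varepsilon}j)^{1/3}$ and fails for $\psi(j)=(j\log j)^{1/3}$. Part (c) shows that the failure is not caused by a wrong normalization. Its exponent $10$ is not optimized.

All three cases occur. Leave a box unsplit with probability $p$, and otherwise split it by the GEM(2) law. Then $e^{\lambda(\theta)}=p+2(1-p)/(\theta(\theta+1))$, and $2\lambda'(2)-\lambda(2)$ changes sign as $p$ runs over $[0,1)$.

**Theorem 2 (absence of collisions).** Let $\chi(j+1)-\chi(j)=O(1/j)$ and $n_j=\lceil e^{a_\star j+\chi(j)}\rceil$. Let $d=\frac32,\frac12,0$ when $\theta^*<2$, $\theta^*=2$, $\theta^*>2$, respectively. Then
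$$\mathbf P\big(K^{(j)}_{n_j}=n_j\text{ for all large }j\big)=\begin{cases}1&\text{if }\sum_jj^{-d}e^{\vartheta\chi(j)}<\infty,\\0&\text{otherwise.}\end{cases}$$

Taking for $\chi$ a multiple of $\log j$ shows that the height $\mathsf H_n=\min\{j:K_n^{(j)}=n\}$ satisfies
$$\limsup_{n\to\infty}\frac{a_\star\mathsf H_n-\log n}{\log\log n}=\frac{1-d}{\vartheta}\quad\text{a.s.}$$

Our third result concerns any branching random walk $(S(u))$, started at $0$, that satisfies the following.

**Assumption (B).** Every individual has at least one child. The displacements are nonlattice in the above sense, and
$$\mathbf E\sum_{|u|=1}e^{-S(u)}=1,\qquad \mathbf E\sum_{|u|=1}S(u)e^{-S(u)}=0 .$$
For some $\gamma\in(0,\frac12)$, the variable $\Xi=\sum_{|u|=1}e^{-S(u)+\gamma|S(u)|}$ has finite moments of all orders.

Put $\Lambda(h)=\log\mathbf E\sum_{|u|=1}e^{-(1-h)S(u)}$ and $\sigma^2=\Lambda''(0)$, and let $\Lambda^*$ be the Legendre transform of $\Lambda$. Write
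$$X_j(g)=\sum_{|u|=j}e^{-S(u)}g(S(u)).$$
The derivative martingale $D_j=X_j(x)$ converges a.s. to a limit $D\in(0,\infty)$; see [BK] and [H, §1]. Define
$$\rho_j(y)=\sqrt{\frac2\pi}\,\frac{D\,y}{\sigma^3j^{3/2}}\,e^{-j\Lambda^*(y/j)} .$$
A *test function* is a continuous $f$ with $f(x)=O(e^{-c|x|})$ for some $c>0$.

**Theorem 3 (local limit theorem at the edge).** Assume (B), and let $\psi>0$ be nondecreasing.

(a) If $\sum_j\psi(j)^{-3}<\infty$, then a.s., for every test function $f$,
$$\frac{X_j(f(\cdot-y))}{\rho_j(y)}\longrightarrow\int f\tag{1.1}$$
along every sequence of pairs $(j,y)$ with $j\to\infty$, $y/j\to0$ and $y\ge\psi(j)$.

(b) If $\sum_j\psi(j)^{-3}=\infty$ and $\log j\le\psi(j)=o(j)$, then
$$\limsup_j X_j(\mathbf 1_{[\psi(j),\psi(j)+1)})/\rho_j(\psi(j))=\infty\quad\text{a.s.}$$

(c) Relation (1.1) holds in probability along every deterministic sequence with $(\log j)^{10}\le y=o(j)$.

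Branching Brownian motion, suitably normalized and observed at integer times, satisfies (B). At those times Theorem 3 therefore gives the conjectured almost sure convergence, down to the exact threshold.

**Method and credit.** We subtract a mirror image of the test function, placed where there are no particles. The contribution of late generations then becomes a weighted sum of increments of the additive and derivative martingales, with weights of total variation $O(y^{-2})$. This gives uniformity in $(j,y)$ without logarithmic loss.

The role of rare particles near height $\frac12\log j$ is known from [AS, H, MP], and the $j^{1/3}$ obstruction from [F]. Lemmas 1 and 5 are variants of Hu's integral tests [H]. The use of test functions with compactly supported Fourier transform is classical [Br, Ch. 10].

## 2. Tools

In Sections 2 and 3 we assume (B). The letters $c,C$ denote positive constants. In almost sure statements, the constants implicit in $O(\cdot)$ may be random. The letter $J$ denotes a power of $2$, and $(\mathcal F_k)$ is the natural filtration.

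Let $(S_k)$ be the random walk of the many-to-one formula
$$\mathbf E\sum_{|u|=k}e^{-S(u)}g(S(u_1),\dots,S(u_k))=\mathbf Eg(S_1,\dots,S_k),$$
where $u_i$ is the ancestor of $u$ in generation $i$. This walk is centred and nonlattice, and $\mathbf Ee^{hS_1}=e^{\Lambda(h)}$. Write $\underline S_k=\min_{i\le k}S_i$. We use the standard estimates [H, Fact 2.1], valid for $x,r\ge0$ and $k\ge1$:
$$\mathbf P_x(\underline S_k\ge0)\le \frac{C(1+x)}{k^{1/2}},\qquad \mathbf P_x(\underline S_k\ge0,\ S_k\in[r,r+1])\le \frac{C(1+x)(1+r)}{k^{3/2}}.\tag{2.1}$$
By the strong Markov property, the walk killed below $0$ visits $[r,r+1]$ at most $C(1+r)^2$ times on average, whatever its starting point. Hence, for every $\eta>0$,
$$\sup_{x\ge0}\mathbf E_x\sum_{k\ge0}e^{-\eta S_k}\mathbf 1_{\{\underline S_k\ge0\}}<\infty.\tag{2.2}$$

It is also standard that $X_k(1)\to0$ a.s. [H, §1], so $\min_{|u|=k}S(u)\to\infty$. Thus the events $\Omega_L=\{\inf_uS(u)\ge-L\}$ increase to an event of probability one.

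Put $Qg(x)=\mathbf Eg(x+S_1)$ and $\Delta_i(g)=X_{i+1}(g)-X_i(Qg)$. Then
$$X_j(g)=X_k(Q^{j-k}g)+\sum_{i=k}^{j-1}\Delta_i(Q^{j-1-i}g).\tag{2.3}$$

Given $\mathcal F_i$, the variable $\Delta_i(g)$ is a sum of independent centred terms, one for each $u$ with $|u|=i$. Suppose that $|g(x)|\le e^{\eta|x-b|}$ with $0\le\eta\le\gamma$. The term of $u$ is then bounded by $e^{-S(u)+\eta|S(u)-b|}(\Xi_u+\mathbf E\Xi)$, where $\Xi_u$ is a copy of $\Xi$. The Marcinkiewicz–Zygmund inequality gives, for $p\ge2$,
$$\mathbf E\big[|\Delta_i(g)|^p\mid\mathcal F_i\big]\le C_p\Sigma_i^{p/2},\qquad \Sigma_i=\sum_{|u|=i}e^{-2S(u)+2\eta|S(u)-b|}.\tag{2.4}$$
For $p=2$ this also holds when $g$ takes values in a Hilbert space.

**Lemma 1.** Suppose that $\sum_Je^{b_J}J^{-1/2}<\infty$. Then a.s.:

(i) $\sup_{k\ge J}X_k(1)=o(e^{-b_J})$. In particular, $\inf_{|u|\ge J}S(u)-b_J\to\infty$.

(ii) $\sum_J\sum_{|u|\ge J}e^{-\beta(S(u)-b_J)}<\infty$ for every $\beta>1$.

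*Proof.* Fix $L$, and retain only the individuals whose ancestors up to generation $J$ lie in $[-L,\infty)$. On $\Omega_L$ this discards nothing. The retained part of $(X_k(1))_{k\ge J}$ is a nonnegative martingale with mean at most $C_LJ^{-1/2}$, by (2.1). Doob's inequality and the Borel–Cantelli lemma give (i).

For (ii), require in addition that the ancestors in generations $J,\dots,|u|$ lie in $[b_J,\infty)$. By (i), this discards nothing for large $J$. The mean of the restricted inner sum is
$$e^{b_J}\sum_{k\ge J}\mathbf E\Big[e^{-(\beta-1)(S_k-b_J)};\ \underline S_J\ge-L,\ \min_{J\le i\le k}S_i\ge b_J\Big]\le C_{L,\beta}\,e^{b_J}J^{-1/2},$$
by (2.1), (2.2) and the Markov property at time $J$. This is summable. The finitely many remaining values of $J$ cause no problem, since $\sum_{|u|=k}e^{-\beta S(u)}\le X_k(1)^\beta<\infty$. ∎

Taking $b_J=(\frac12-\varepsilon')\log J$ with $\varepsilon'$ small gives, a.s., for all $\varepsilon>0$ and $\beta>1$,
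$$X_k(1)=o(k^{-1/2+\varepsilon}),\qquad\sum_{|u|\ge k}e^{-\beta S(u)}=o(k^{-\beta/2+\varepsilon}).\tag{2.5}$$

**Lemma 2.** (i) Fix $\varepsilon\in(0,\gamma)$. For each $j$, consider $O(j)$ sums of the form $\sum_{i=k}^l\Delta_i(g_i)$, where $j^{1/8}\le k\le l\le j$ and $|g_i(x)|\le Be^{\varepsilon|x|}$. The data $k,l,B,(g_i)$ are deterministic and may vary from sum to sum. Then a.s., for all large $j$, each sum has modulus at most $Bk^{-1/2}j^{2\varepsilon}$.

(ii) Let $(b_J)$ be as in Lemma 1, and let $|g_J(x)|\le1+|x-b_J|$. Then a.s.
$$\sup_{l\ge k\ge J}\Big|\sum_{i=k}^l\Delta_i(g_J)\Big|=o(e^{-b_J}).$$

*Proof.* (i) Use (2.4) with $b=0$ and $\eta=\varepsilon$. Retain the $i$th term only if $\Sigma_k+\dots+\Sigma_i\le k^{-1}j^{2\varepsilon}$. This condition is $\mathcal F_i$-measurable. By (2.5), a.s. all terms are retained when $j$ is large.

The Burkholder–Rosenthal inequality bounds the $p$th moment of the retained sum by $C_p(Bk^{-1/2}j^\varepsilon)^p$. So the claimed bound fails for that sum with probability at most $C_pj^{-p\varepsilon}$. Take $p>3/\varepsilon$ and apply Borel–Cantelli.

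(ii) Let $Y^J_l=e^{b_J}\sum_{J\le i<l}\Delta_i(g_J)$. By (2.4) with $\eta=\gamma$ and Lemma 1 with $\beta=2-2\gamma$, the predictable brackets satisfy $\sum_J\langle Y^J\rangle_\infty<\infty$ a.s. Stop at the first time $T$ for which $\sum_J\langle Y^J\rangle_{T+1}>L$. Doob's inequality gives $\mathbf E\sum_J\sup_l|Y^J_{l\wedge T}|^2\le4L$. Hence $\sup_l|Y_l^J|\to0$ on $\{T=\infty\}$. Let $L\to\infty$. ∎

Put $w_k(h)=e^{-k\Lambda(h)}X_k(e^{hx})$. The relation $\lim_kw_k(h)\sim2Dh$ as $h\downarrow0$ is due to Madaule [Md]; see also [CP] for branching Brownian motion. We need a uniform almost sure version.

**Lemma 3.** Let $U_k(h)=(w_k(h)-w_k(-h))/h$ and $U_k(0)=2D_k$. Almost surely, $U_k$ converges uniformly on $[0,\gamma/2]$ to a continuous function $U$ with $U(0)=2D$. Moreover, $w_k(h)\to hU(h)$ for all $h$ in this interval.

*Proof.* We have $U_k(h)-U_{k-1}(h)=\Delta_{k-1}(g_k(h,\cdot))$, where
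$$g_k(h,x)=\frac{e^{hx-k\Lambda(h)}-e^{-hx-k\Lambda(-h)}}h .$$
With $\zeta(h)=(\Lambda(h)-\Lambda(-h))/h$, this can be written as
$$g_k(h,x)=2e^{-k\Lambda(h)}\frac{\sinh hx}h-k\zeta(h)e^{-hx}\int_0^1e^{-k(s\Lambda(h)+(1-s)\Lambda(-h))}ds .$$
We have $\Lambda(\pm h)\ge ch^2$, $\Lambda'(\pm h)=O(h)$, $\zeta(h)=O(h^2)$ and $\zeta'(h)=O(h)$. Therefore
$$|g_k|+|\partial_hg_k|\le C(1+kh)e^{-ckh^2}e^{\gamma|x|}.$$
So the squared norm of $g_k(\cdot,x)$ in the Sobolev space $H^1[0,\gamma/2]$ is at most $Ck^{1/2}e^{2\gamma|x|}$.

By (2.4) and (2.5), the generations in $[J,2J)$ contribute $O(J^{\gamma-1/2+\varepsilon})$ to the predictable bracket of the $H^1$-valued martingale $U_k$. Since $\gamma<\frac12$, the bracket is a.s. finite. Hence $U_k$ converges a.s. in $H^1$, and therefore uniformly.

Finally, once all particles have positive positions,
$$0\le w_k(-h)\le e^{-k\Lambda(-h)}X_k(1)\to0.\tag{2.6}$$
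This proves the last claim. ∎

Define
$$f_0(x)=\Big(\frac{\sin x}x\Big)^{10}+\Big(\frac{\cos x}{x-\pi/2}\Big)^{10}\asymp(1+|x|)^{-10},\qquad f_\omega(x)=e^{\mathrm i\omega x}f_0(x).$$
Fix $f=f_\omega$ and put $I=\int f$. The Fourier transform $\hat f$ has compact support and is of class $C^8$.

For $0\le h\le\gamma/2$, let $S^h_m$ be the walk obtained by tilting the step law by $e^{hx-\Lambda(h)}$ and then centring it. Put $H^h_m(x)=\mathbf Ef(x+S^h_m)$, and let $p^h_m$ be the centred normal density with variance $m\Lambda''(h)$. We omit $h$ when it is zero.

**Lemma 4.** Uniformly in $h\in[0,\gamma/2]$, $m\ge1$, $x\in\mathbb R$ and $0\le r\le3$,
$$\big|\partial_x^r(H_m^h-Ip_m^h)(x)\big|\le C(\sqrt m+|x|)^{-2-r}.$$

*Proof.* Let $\varphi_h$ be the characteristic function of $S_1^h$, and put
$$E(s)=\hat f(s/\sqrt m)\,\varphi_h(s/\sqrt m)^m-Ie^{-\Lambda''(h)s^2/2}.$$
We claim that $|E^{(l)}(s)|\le Cm^{-1/2}e^{-cs^2}$ for $0\le l\le5$.

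For $|s|\le\eta\sqrt m$ with $\eta$ small, write $\varphi_h(s/\sqrt m)^m=e^{-\Lambda''(h)s^2/2+Z(s)}$. Taylor's formula gives $|Z(s)|\le\Lambda''(h)s^2/4$ and $|Z^{(l)}(s)|\le Cm^{-1/2}(1+|s|)^3$. This proves the claim in that range.

For $|s|>\eta\sqrt m$, the nonlattice assumption and compactness give $|\varphi_h(s/\sqrt m)|\le e^{-c}$ whenever $s/\sqrt m\in\operatorname{supp}\hat f$. Both terms of $E$, and their derivatives, are then $O(e^{-c'm-c's^2})$.

Fourier inversion, with zero or $r+2$ integrations by parts, now gives the bound $Cm^{-1-r/2}(1+|x|/\sqrt m)^{-r-2}$. ∎

Since $p_m$ is even and the derivatives of $H_0^h=f$ are $O(|x|^{-10})$, it follows that for all $m\ge0$ and $0\le r\le3$,
$$|\partial_x^rH_m^h(x)|\le\frac C{(1+\sqrt m+|x|)^{1+r}},\qquad|H_m''(x)-H_m''(-x)|\le\frac C{(1+\sqrt m+|x|)^{4}}.\tag{2.7}$$

## 3. Proof of Theorem 3

Let $h$ solve $\Lambda'(h)=y/j$. Put $\kappa=2D/\sqrt{2\pi\sigma^2}$ and $\mathcal E_j(y)=e^{j\Lambda(h)-hy}=e^{-j\Lambda^*(y/j)}$. As $y/j\to0$,
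$$\rho_j(y)\sim\kappa hj^{-1/2}\mathcal E_j(y)=-\kappa j^{-1/2}\mathcal E_j'(y).\tag{3.1}$$

### Reduction

Choose $\delta>0$ with $\delta^2/(2\sigma^2)=1/100$. Call $y$ *near* if $y\le\delta\sqrt{j\log j}$, and *far* otherwise. Set $\tilde h=0$ in the near case and $\tilde h=h$ in the far case. Define positive measures
$$\mu_{j,y}(f)=X_j\big(e^{\tilde h(\cdot-y)}f(\cdot-y)\big)/\rho_j(y).$$
For (a), it suffices to prove that for each fixed $\omega$, a.s.,
$$\mu_{j,y}(f_\omega)\to\int f_\omega\qquad(j\to\infty,\ y/j\to0,\ y\ge\psi(j),\ y\in\mathbb Z).\tag{3.2}$$

Indeed, by Fubini's theorem, a.s. (3.2) then holds for $\omega=0$ and for almost every $\omega$. Lévy's continuity theorem, for which this is enough, gives $f_0\,d\mu_{j,y}\to f_0\,dx$ weakly.

Now let $f$ be a test function, $y$ real and $y'=\lceil y\rceil$. Along a subsequence, $y'-y\to s$. Since $\tilde h\to0$, the functions $e^{-\tilde hx}f(x+y'-y)/f_0(x)$ converge uniformly to the bounded continuous function $f(x+s)/f_0(x)$. Also $\rho_j(y')\sim\rho_j(y)$. This gives (1.1).

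By passing to subsequences, the same argument reduces (c) to convergence in probability of $\mu_{j,y}(f_\omega)$ for each $\omega$. We now fix $f=f_\omega$.

### Part (a): far values of $y$

Here $h\to0$ and $jh^2\ge c\log j$. Put $g(x)=e^{hx-j\Lambda(h)}f(x-y)$. By (3.1), we must show that $X_j(g)=(I+o(1))\kappa hj^{-1/2}$.

Fix a rational $\alpha\in(0,\frac12)$. Put $k=\lfloor\alpha j\rfloor$ and $s=k^{-1/2}=o(h)$. There is $\varepsilon=\varepsilon(\alpha)\in(0,\gamma)$ such that eventually $e^{-k\Lambda(\pm h')}\le j^{-3\varepsilon}$ for $h'\in\{h-s,h,h+s\}$. For these $h'$, Lemma 3, (2.5) and (2.6) give
$$w_k(h')=h'U_k(h')+o(j^{-1/2})\sim2Dh.\tag{3.3}$$

For $i+m=j$ we have
$$Q^mg(x)=e^{hx-i\Lambda(h)}H_m^h(x-iy/j).$$
Since $\sqrt m+iy/j\ge c\sqrt j$, (2.7) gives $|H_m^h(x-iy/j)|\le C(1+|x|)j^{-1/2}$. Thus, for $i\ge k$ and $h\le\varepsilon/2$,
$$|Q^mg(x)|\le Cj^{-1/2-3\varepsilon}e^{\varepsilon|x|}.$$
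By Lemma 2(i), the sum in (2.3) is $O(j^{-1-\varepsilon})=o(hj^{-1/2})$.

For the first term of (2.3), Lemma 4 gives
$$H_{j-k}^h(x)=Ip_{j-k}^h(0)+O(j^{-1}+j^{-3/2}x^2).$$
The inequality $x^2\le k(e^{sx}+e^{-sx})$ and Taylor's formula for $\Lambda$ give
$$e^{-k\Lambda(h)}X_k\big(e^{hx}(x-k\Lambda'(h))^2\big)\le Ck\big(w_k(h+s)+w_k(h-s)\big).$$
Combining these estimates with (3.3), we obtain
$$\limsup\left|\frac{X_j(g)}{\kappa hj^{-1/2}}-\frac I{\sqrt{1-\alpha}}\right|\le C\alpha,$$
where $C$ does not depend on $\alpha$. Let $\alpha\downarrow0$.

### Part (a): near values of $y$

Put $q_j=-p_j'$. In this range,
$$\rho_j(y)\sim2Dq_j(y),\qquad q_j(y)\ge cyj^{-3/2-1/100},$$
and $q_j(y)\asymp yj^{-3/2}$ when $y\le\sqrt j$.

Replacing $\psi(j)$ by $\min(\psi(j),j^{2/5})$, we may assume that $\psi(j)\le j^{2/5}$. Choose $J$ with $2J\le j<4J$, and define $b=b_J$ by
$$e^{-b_J}=\psi(J)^3J^{-3/2}.$$
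By Cauchy condensation, $\sum_Je^{b_J}J^{-1/2}=\sum_JJ\psi(J)^{-3}<\infty$. In particular, for large $j$ we have $y\ge J^{1/3}$ and $0\le b\le\frac12\log J$.

Put $z=y-b$, so that $z\sim y$, and define
$$G_m(x)=H_m(x-z)-H_m(x+z),\qquad g_m(x)=G_m(x-b).$$
Then $g_{m+1}=Qg_m$ and $g_0(x)=f(x-y)-f(x-b+z)$. The second term is the mirror image. By Lemma 1(i), all particles of generation $j$ eventually lie above $b$. So the image contributes $O(y^{-10})=o(q_j(y))$ to $X_j(g_0)$.

It remains to estimate the three terms of
$$X_j(g_0)=X_k(g_{j-k})+\sum_{i=k}^{J-1}\Delta_i(g_{j-1-i})+\sum_{i=J}^{j-1}\Delta_i(g_{j-1-i}),\qquad k=\lceil j^{1/8}\rceil.\tag{3.4}$$
Fix $0<\varepsilon<\min(\gamma,1/200)$.

*The first two terms.* Let $j/4\le m\le j$. Integrate the estimate of Lemma 4 with $r=1$ over $[x-z,x+z]$, and expand the Gaussian part. This gives
$$G_m(x)=I\big(p_m(z-x)-p_m(z+x)\big)+O(yj^{-3/2})=2Ixq_m(z)+O(yj^{-3/2}+|x|^3j^{-2}).$$
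Consequently,
$$g_m(x)=2Ixq_m(z)+O(yj^{-3/2}\log j+|x|^3j^{-2}).\tag{3.5}$$
Since $\mathbf EX_k(|x|^3)=O(k^{3/2})$, Borel–Cantelli gives $X_k(|x|^3)=O(k^3)$ a.s. Also $q_{j-k}(z)\sim q_j(y)$. Hence, by (2.5),
$$X_k(g_{j-k})=2ID_kq_{j-k}(z)+O\big(yj^{-3/2-1/16+\varepsilon}+j^{-13/8}\big)=(2ID+o(1))q_j(y).$$
By (3.5), $|g_m(x)|\le Cyj^{-3/2}(\log j)e^{\varepsilon|x|}$. So Lemma 2(i) bounds the second term of (3.4) by $O(yj^{-3/2-1/16+3\varepsilon})=o(q_j(y))$.

*The third term.* Put $\ell_m=\sqrt m+y$. By (2.7),
$$|G_m''(0)|\le C\ell_m^{-4},\qquad|G_m'''(x)|\le C(1+|x|)^4\ell_m^{-4}.$$
Therefore, with $\alpha_m=G_m(0)$ and $\beta_m=G_m'(0)$,
$$G_m(x)=\alpha_m+\beta_mx+r_m(x),\qquad|r_m(x)|+|r_m'(x)|\le C(1+|x|)^7\ell_m^{-4}.\tag{3.6}$$
Since $G_{m+1}=QG_m$ and $\mathbf ES_1=0$,
$$\alpha_{m+1}-\alpha_m=\mathbf Er_m(S_1),\qquad\beta_{m+1}-\beta_m=\mathbf Er_m'(S_1).$$
Both sequences tend to zero, by (2.7). Their suprema and total variations are therefore at most $C\sum_m\ell_m^{-4}\le Cy^{-2}$.

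Sum by parts, and apply Lemma 2(ii) to the functions $1$ and $x-b_J$. The affine part of (3.6) then contributes
$$o(y^{-2}e^{-b_J})=o\big((\psi(J)/y)^3\,yj^{-3/2}\big)$$
to the third term, uniformly in $j\in[2J,4J)$ and $y$. This is $o(q_j(y))$. For $y\le\sqrt j$ use $\psi(J)\le y$, and for $y>\sqrt j$ use $(\psi(J)/y)^3\le j^{-3/10}$.

Finally, $|r_m(x-b)|\le Cy^{-4}(\log j)^7e^{\varepsilon|x|}$. By Lemma 2(i), the remainders contribute $O(y^{-4}j^{-1/2+3\varepsilon})$. This is $o(q_j(y))$ because $y\ge cj^{1/3}$. Part (a) is proved.

### Part (c)

By (a), we may assume that $y\le j^{2/5}$. Use (3.4) with $b=0$ and $z=y$. The estimates of its first two terms are unchanged. By (2.1), the modulus of the image term has expectation $O(j^{-3/2})=o(q_j(y))$ on $\Omega_L$.

We have $|\alpha_m|+|\beta_m|\le Cy\ell_m^{-3}$. For $m\le y^2$ this is the bound $Cy^{-2}$ above. For $m>y^2$ it follows from $|\alpha_m|\le2y\sup|(H_m-Ip_m)'|$ and $|\beta_m|\le2y\sup|H_m''|$. Hence $|G_m(x)|\le C(1+|x|)^7y\ell_m^{-3}$.

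The third term of (3.4), divided by $q_j(y)$, thus has predictable bracket at most $C\sum_{J\le|u|<j}a_u^2$, where
$$a_u=e^{-S(u)}(1+|S(u)|)^7j^{3/2}\ell_{j-1-|u|}^{-3}.$$
On $\Omega_L$, each of these generations has on average at most $C_L(1+|r|)e^rj^{-3/2}$ particles in $[r,r+1]$, by (2.1). Bound $\min(1,a_u^2)$ by $a_u$ when $S(u)\le2\log j$, and by $a_u^2$ otherwise. Since $\sum_m\ell_m^{-3}\le C/y$,
$$\mathbf E\Big[\sum_u\min(1,a_u^2);\Omega_L\Big]\le C_L(\log j)^9/y+o(1)\to0.$$
So the bracket tends to zero in probability, and hence so does the martingale. This proves (c).

### Part (b)

By (a), there is a constant $c>0$ such that a.s., for all large $m$,
$$X_m(\mathbf 1_{[x,x+1)})\ge cD/m\quad\text{for all }x\in[\sqrt m/3,2\sqrt m].\tag{3.7}$$

**Lemma 5.** Let $\mathcal J$ be a set of powers of $4$. Suppose that $b_J\le\frac12\log J$ and $\sum_{J\in\mathcal J}e^{b_J}J^{-1/2}=\infty$.

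(i) Almost surely, for infinitely many $J\in\mathcal J$, some $u$ with $J\le|u|\le2J$ has $S(u)\le b_J$.

(ii) Suppose also that $\psi(j)\ge\log j$ is nondecreasing and that $\psi(4J)\le J^{2/5}$ on $\mathcal J$. Then a.s., for infinitely many $J\in\mathcal J$, there is $j\in[J,4J]$ such that
$$X_j(\mathbf 1_{[x,x+1)})\ge c_0e^{-b_J}\psi(j)^{-2}\quad\text{for all }x\in[\psi(j),2\psi(j)].$$
Here $c_0>0$ depends only on the reproduction law.

*Proof.* We may discard those $J$ with $b_J<0$, since they contribute a convergent sum.

(i) Start a branching random walk at $x\in[0,2\sqrt J]$, and freeze particles when they enter $(-\infty,0)$. The sum $Y_k$ of $e^{-S(u)}$ over frozen and current particles is a martingale. By orthogonality of increments and (2.2),
$$\mathbf E_xY_J^2\le e^{-2x}+Ce^{-x}\,\mathbf E_x\sum_ke^{-S_k}\mathbf 1_{\{\underline S_k\ge0\}}\le Ce^{-x}.$$
The frozen part of $Y_J$ has mean $e^{-x}\mathbf P_x(\underline S_J<0)$, which is at least $ce^{-x}$ for large $J$ by the central limit theorem. By Cauchy–Schwarz, some particle is frozen by time $J$ with probability at least $ce^{-x}$.

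Let $\mathcal A_J$ be the event that some $u$ with $J\le|u|\le2J$ has $S(u)\le b_J$. Apply the preceding bound, with $x=S(u)-b_J$, to the particles of generation $J$ in $[\sqrt J,2\sqrt J]$. This gives
$$\mathbf P(\mathcal A_J\mid\mathcal F_J)\ge1-\exp\big(-ce^{b_J}X_J(\mathbf 1_{[\sqrt J,2\sqrt J]})\big).$$
By (3.7), $X_J(\mathbf 1_{[\sqrt J,2\sqrt J]})\ge cDJ^{-1/2}$ eventually. So these conditional probabilities have infinite sum a.s., and Lévy's conditional Borel–Cantelli lemma gives (i).

(ii) On $\mathcal A_J$, choose such a $u$ in the earliest possible generation $k$. Let $j>k$ be the least integer with $j-k\ge\psi(j)^2$, and put $m=j-k$. Then $j\le4J$ and, by minimality, $\psi(j)^2\le m\le\psi(j)^2+1$.

By (3.7), we can choose $c_0$ so that for large $m$, with probability at least $\frac12$, we have $X_m(\mathbf 1_{[x,x+1)})\ge2c_0/m$ for all $x\in[\sqrt m/3,2\sqrt m]$. Let $\mathcal B_J$ be the event that $\mathcal A_J$ occurs and that the subtree of $u$, recentred at $S(u)$, has this property.

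Then $\mathcal B_J\in\mathcal F_{4J}$ and, for large $J$, $\mathbf P(\mathcal B_J\mid\mathcal F_J)\ge\frac12\mathbf P(\mathcal A_J\mid\mathcal F_J)$. So $\mathcal B_J$ occurs infinitely often. For large $J$ we have $0\le S(u)\le\psi(j)/2$. Hence $x-S(u)\in[\sqrt m/3,2\sqrt m]$ whenever $x\in[\psi(j),2\psi(j)]$. The descendants of $u$ alone now give the bound. ∎

Let $\mathcal J$ consist of the powers of $4$ with $\psi(4J)\le J^{2/5}$, and let $L\ge1$. If $\sum\psi(j)^{-3}=\infty$, take
$$e^{-b_J}=L\max\big(J^{-1/2},\ \psi(4J)^3J^{-3/2}\big).$$
The series in Lemma 5 diverges by condensation, since the powers of $4$ outside $\mathcal J$ contribute a finite sum. Hence, infinitely often,
$$X_j(\mathbf 1_{[\psi(j),\psi(j)+1)})\ge c_0L\psi(j)j^{-3/2}.$$
Since $L$ is arbitrary, (b) follows. This completes the proof of Theorem 3. ∎

The choice $e^{-b_J}=L\psi(4J)J^{-1/2}$, followed by summation over $x$, gives in the same way, for nondecreasing $\psi(j)\ge\log j$,
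$$\sum_j\frac1{j\psi(j)}=\infty\quad\Longrightarrow\quad\limsup_j\sqrt j\,X_j(\mathbf 1_{[\psi(j),\infty)})=\infty\ \text{ a.s.}\tag{3.8}$$

## 4. Proof of Theorem 1

### Removing the sampling noise

Let the balls arrive at the jump times of an independent unit-rate Poisson process $(N_t)$. Given the environment, $R_j(N_t)=\sum_{|u|=j}(\eta_u-1)^+$, where the $\eta_u$ are independent Poisson variables with means $tP(u)$. Its conditional mean is
$$M_j(t)=\sum_{|u|=j}\phi(tP(u)),\qquad\phi(x)=x-1+e^{-x}.$$
Since $\phi(x)/x$ increases and $\phi(x)/x^2$ decreases,
$$rM_j(t)\le M_j(rt)\le r^2M_j(t)\qquad(r\ge1).\tag{4.1}$$

**Lemma 6.** Condition on the environment.

(i) If $M_j(t_j)/\log j\to\infty$, then $\sup_{n\ge t_j}|R_j(n)/M_j(n)-1|\to0$ a.s.

(ii) $R_j(n_j)/M_j(t_j)\to1$ in probability along any subsequence on which $M_j(t_j)\to\infty$.

*Proof.* Let $Y=(\eta-1)^+$, where $\eta$ is Poisson with mean $x$. For $|s|\le1$ we have
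$$\log\mathbf Ee^{s(Y-\mathbf EY)}\le Cs^2\phi(x).$$
For $x\le1$, this follows from $\mathbf E[Y^2e^Y]\le Cx^2$. For $x>1$, apply Cauchy–Schwarz to the decomposition $Y=\eta-\mathbf 1_{\{\eta\ge1\}}$ and use $\phi(x)\ge x/e$. Chernoff's bound then gives, conditionally on the environment and for $0<\varepsilon<1$,
$$\mathbf P\big(|R_j(N_t)-M_j(t)|>\varepsilon M_j(t)\big)\le2e^{-c\varepsilon^2M_j(t)}.$$

Apply this at the points $t=t_j(1+\varepsilon)^l$, $l\ge-2$. By (4.1), the total failure probability is at most $C_\varepsilon e^{-c_\varepsilon M_j(t_j)}$ once $M_j(t_j)\ge1$. This is summable in case (i), and tends to zero in case (ii).

Since $N_t\sim t$ and $R_j$ is nondecreasing, for large $j$ each $R_j(n)$ with $n\ge t_j$ lies between the values $R_j(N_t)$ at two grid points within a factor $(1+\varepsilon)^2$ of $n$. Use (4.1) and let $\varepsilon\downarrow0$. ∎

### The case $\theta^*>2$

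Fix $a\in(a_\star,a_1)$, and choose $s\in(0,1]$ with $sa+\lambda(2+s)-\lambda(2)<0$. The nonnegative martingale $W_j(2+s)$ is a.s. bounded. Hence, uniformly in $t\le e^{aj}$,
$$\sum_{|u|=j}(tP(u))^{2+s}=O(e^{-cj})\,t^2e^{j\lambda(2)}.\tag{4.2}$$
Since $\phi(x)=x^2/2+O(x^{2+s})$ on $[0,\infty)$, we get $M_j(t)\sim\frac12W(2)t^2e^{j\lambda(2)}$ uniformly. In particular, $M_j(t_j)\sim\frac12W(2)e^{2\psi(j)}$. Lemma 6 gives (a) and (c).

If (T) fails, there is $L$ such that $e^{2\psi(k)}\le L\log k$ for infinitely many $k$. Condition on the environment. Choose $\varepsilon>0$ with $\varepsilon^2LW(2)\le\frac12$. Then choose $\eta\in(0,\frac12)$ with $(1+\varepsilon)(1-2\eta)^2>1$, and an integer $r$ with $e^{-a_\star r}<\eta$.

Let $B_j$ count the level-$j$ boxes hit at least twice during the time interval $(\eta t_j,(1-\eta)t_j]$. Eventually $R_j(n_j)\ge B_j$. For $j\in r\mathbb N$ these intervals are disjoint, so the corresponding $B_j$ are independent.

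Each $B_j$ is a sum of independent indicators. By (4.2), its mean satisfies $\nu_j\sim(1-2\eta)^2A_j(n_j)\to\infty$. By (4.2) and Le Cam's inequality, its law is within $O(e^{-cj})$ of the Poisson law with mean $\nu_j$ in total variation. Stirling's formula therefore gives, for large $k$ as above and $k/2\le j\le k$,
$$\mathbf P\big(B_j\ge(1+\varepsilon)\nu_j\big)\ge e^{-\varepsilon^2\nu_j}-O(e^{-cj})\ge\tfrac12k^{-1/2}.$$
There are at least $k/(2r)-1$ multiples of $r$ in $[k/2,k]$, so the sum of these probabilities over $j\in r\mathbb N$ diverges. By the second Borel–Cantelli lemma,
$$\limsup_jR_j(n_j)/A_j(n_j)\ge(1+\varepsilon)(1-2\eta)^2>1.$$

### The case $\theta^*\le2$

Put $S(u)=\theta^*(V(u)-a_\star|u|)$. Assumption (B) holds for $\gamma<1-1/\theta^*$, because then $\Xi\le C\sum_kP_k^{\theta^*(1-\gamma)}\le C$. Set
$$y=\theta^*(\log t-a_\star j),\qquad F(x)=e^x\phi(e^{-x/\theta^*}).$$
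The saddle points in the definitions of $A_j(t)$ and $\mathcal E_j(y)$ are related by $\theta=\theta^*(1-h)$. Moreover, $\Lambda(h)=\lambda(\theta)+\theta a_\star$ and $w_k(h)=W_k(\theta)$. By Lemma 3 and (3.1),
$$M_j(t)=e^yX_j(F(\cdot-y)),\qquad A_j(t)\sim\theta^*\Gamma(-\theta)\,e^y\rho_j(y)\quad\text{as }y/j\to0.\tag{4.3}$$

In particular, $A_j(n_j)\sim A_j(t_j)$, and $A_j(t_j)\ge j^{1/3}$ eventually because $\psi(j)\ge2\log j$. By Lemma 6, it suffices to prove (a), (b) and (c) with $M_j$ in place of $R_j$ and $t_j$ in place of $n_j$. For (b), apply Lemma 6(ii) along a subsequence, determined by the environment, on which $M_j(t_j)/A_j(t_j)\to\infty$.

For uniform convergence, it is enough to consider sequences along which $y/j$ converges.

**Sequences with $\lim y/j>0$.** Here $\theta$ stays in a compact subset of $(1,\theta^*)$. Biggins' theorem ([Bi, Theorem 4]; see [IM, Lemma 3.1]) states that for each $\eta>0$, a.s.,
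$$\sqrt j\sum_{|u|=j}e^{-\theta V(u)-j\lambda(\theta)}\mathbf 1_{\{V(u)+j\lambda'(\theta)\in(x-\eta,x+\eta]\}}-2\eta W(\theta)\frac{e^{-x^2/(2j\lambda''(\theta))}}{\sqrt{2\pi\lambda''(\theta)}}\to0,$$
uniformly in $x\in\mathbb R$ and in $\theta$ in such a set. The functions $e^{\theta x}\phi(e^{-x})$ are equicontinuous, decay exponentially uniformly in these $\theta$, and have integral $\Gamma(-\theta)$. Approximation by step functions gives $M_j(t)\sim A_j(t)$, provided that $W$ has no zero in $(1,\theta^*)$.

The absence of zeros follows from a standard argument. Let $q$ be the probability that $W$ has a zero in a given compact interval. Such a zero is also a zero for every first-level subtree. Hence $q\le\mathbf Eq^N$, where $N\ge1$ is the number of first-level boxes, and so $q\in\{0,1\}$. Continuity and pointwise positivity give $q<1$ for a small interval around any given point. Countably many such intervals cover $(1,\theta^*)$.

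From now on, $y/j\to0$.

**The subcase $\theta^*<2$.** Here $F$ is a positive test function with $\int F=\theta^*\Gamma(-\theta^*)$. By (4.3), the three parts of Theorem 3, applied with $\theta^*\psi$, give (a), (b) and (c).

**The subcase $\theta^*=2$.** Now
$$F(x)=\int_0^1(1-r)\exp(-re^{-x/2})\,dr .$$
Thus $F$ increases from $0$ to $\frac12$, $F(x)\le e^{x/2}$, and $0\le F'(x)\le Ce^{-|x|/2}$. Since $\Gamma(-\theta)\sim1/(4h)$, the relation $M_j(t)\sim A_j(t)$ is equivalent to
$$2X_j(F(\cdot-y))\sim\kappa j^{-1/2}\mathcal E_j(y).\tag{4.4}$$
Part (b) follows from (3.8), because $F\ge F(0)\mathbf 1_{[0,\infty)}$ and $\mathcal E_j\le1$.

*Step 1: (4.4) holds a.s. for $y\ge j^{2/5}$.* For small $\eta>0$, write
$$X_j(F(\cdot-y))=\int_y^{\eta j}X_j(F'(\cdot-x))\,dx+X_j(F(\cdot-\eta j)).$$
Apply Theorem 3(a) to $F'$, with threshold $j^{2/5}$, and use (3.1). Given $\varepsilon>0$, if $\eta$ is small and $j$ is large, the integral is within a factor $1\pm\varepsilon$ of
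$$\tfrac12\kappa j^{-1/2}\big(\mathcal E_j(y)-\mathcal E_j(\eta j)\big).$$
For small $s>0$, we have $X_j(F(\cdot-\eta j))\le e^{j(\Lambda(s)-s\eta)}w_j(s)$. Both this quantity and $\mathcal E_j(\eta j)$ decay exponentially in $j$, whereas $\mathcal E_j(y)=e^{-o(j)}$. This proves Step 1.

*Step 2: the weak law.* For $0<y\le j^{2/5}$ we have $\mathcal E_j(y)\to1$ and
$$2X_j(F(\cdot-j^{2/5}))\le2X_j(F(\cdot-y))\le X_j(1).\tag{4.5}$$
The difference between the outer terms is at most
$$X_j(\mathbf 1_{(-\infty,2j^{2/5}]})+Ce^{-j^{2/5}/2}X_j(1).$$
By (2.1), its expectation on $\Omega_L$ is $O(j^{-7/10})$. Together with Step 1, this proves (c). It also shows that $\sqrt k\,X_k(1)\to\kappa$ a.s. along each sequence $k=\lfloor(1+\varepsilon)^l\rfloor$, $l\ge1$.

*Step 3: the strong law under (T).* By (4.5), only the upper bound in (4.4) remains, for $\psi(j)\le y\le j^{2/5}$. Condition (T) gives $\sum_J1/\psi(J)<\infty$, and hence $\psi(J)/\log J\to\infty$ by monotonicity. Put
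$$e^{-b_J}=\psi(J)J^{-1/2},\qquad g_J(x)=\min\big(1,\ 3(x-b_J)/\psi(J)\big).$$
The sequence $(b_J)$ satisfies the hypothesis of Lemma 1. Since $g_J$ is concave, $Qg_J\le g_J$. Lemma 2(ii), applied to $\psi(J)g_J/3$, therefore gives, uniformly in $J\le k\le j$,
$$X_j(g_J)\le X_k(g_J)+\sum_{i=k}^{j-1}\Delta_i(g_J)\le X_k(1)+o(J^{-1/2}).$$

For large $J$, $y\ge\psi(J)$ and $x\ge b_J+1$, we have $2F(x-y)\le g_J(x)$. Indeed, either $g_J(x)=1$, or $x-y\le-\psi(J)/2$. In the second case,
$$2F(x-y)\le2e^{-\psi(J)/4}\le3/\psi(J)\le g_J(x).$$
By Lemma 1(i), eventually all particles of generations at least $J$ lie above $b_J+1$.

Fix a small $\varepsilon>0$. Take $2J\le j<4J$, and let $k$ be the largest number $\lfloor(1+\varepsilon)^l\rfloor$ not exceeding $j$. Step 2 gives
$$\limsup_j\ \sup_{y\ge\psi(j)}2\sqrt j\,X_j(F(\cdot-y))\le\kappa\sqrt{1+\varepsilon}.$$
Letting $\varepsilon\downarrow0$ proves (a) and completes the proof of Theorem 1. ∎

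## 5. Proof of Theorem 2

Put $t_j=e^{a_\star j+\chi(j)}$ and $Z_j=t_j^2\sum_{|u|=j}P(u)^2$. Given the environment, a union bound over pairs of balls gives $\mathbf P(R_j(n_j)>0)\le Z_j$ for large $j$.

Conversely, the time intervals $(e^{-a_\star/2}t_j,\,e^{-a_\star/4}t_j]$ are eventually disjoint, and the balls arriving in the $j$th interval are eventually among the first $n_j$. These balls produce a collision in level $j$ with conditional probability at least
$$1-\exp\Big(-c\sum_{|u|=j}\min\big(1,t_j^2P(u)^2\big)\Big)\ge c'\min(1,Z_j).$$
By the two Borel–Cantelli lemmas, a.s. $R_j(n_j)=0$ for all large $j$ if and only if $\sum_jZ_j<\infty$.

If $\theta^*>2$, then $Z_j=e^{2\chi(j)}W_j(2)$ and $W_j(2)\to W(2)\in(0,\infty)$. This proves the test.

If $\theta^*=2$, then $Z_j=e^{2\chi(j)}X_j(1)$. The convergence half follows from $\mathbf E[X_j(1);\Omega_L]\le C_Lj^{-1/2}$. The divergence half follows from $\liminf_j\sqrt j\,X_j(1)\ge\kappa>0$, which holds by Step 1 and (4.5).

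If $\theta^*<2$, then
$$Z_j=\sum_{|u|=j}e^{-\beta(S(u)-\theta^*\chi(j))},\qquad\beta=2/\theta^*>1.$$
Put $b_J=\theta^*\chi(J)$. The oscillation of $\chi$ on $[J,4J]$ is bounded. So the series in Theorem 2 converges if and only if $\sum_Je^{b_J}J^{-1/2}$ does, whether $J$ runs over the powers of $2$ or of $4$.

If it converges, Lemma 1(ii) gives $\sum_jZ_j<\infty$. If it diverges, Lemma 5(i), applied with $\min(b_J,\frac12\log J)$, gives $Z_j\ge c$ infinitely often. ∎
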